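# A SHORT PROOF OF THE CHOW-ROBBINS STOPPING RULE FOR ALMOST ALL n, USING A FIRST-PASSAGE TIME

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Chow-Robbins game you toss a fair coin for as long as you like and are paid the fraction of heads. Elton (2022) proved that the optimal stopping boundary satisfies $\beta_n=\alpha\sqrt n-1/2-2\zeta(-1/2)\sqrt{\alpha/\pi}\,n^{-1/4}+O(n^{-7/24})$, which determines the integer stopping rule for almost all $n$. We give a short proof, with the smaller remainder $O(n^{-3/8})$. Vecer (2026) reached $O(n^{-1/2})$, but his argument starts from one of Elton's boundary estimates. Ours assumes no estimate of the boundary. Measured against Shepp's Brownian integral, the cost of stopping is a squared distance to a parabola. The lattice gives a lower bound on this cost for every relevant rule, and one explicit rule attains the bound up to a small error. The zeta value then comes from a Fourier series, evaluated at the time when heads first lead tails.

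## 1. Introduction.

1.1. *Background.* Let $S_k$ be the number of heads minus the number of tails in $k$ fair tosses, with $S_0=0$. Maximizing the expected fraction of heads amounts to maximizing $E[S_\nu/\nu]$ over stopping times $\nu\ge1$. Chow and Robbins [1] showed that it is optimal to stop when $S_n$ first reaches an integer threshold $k_n$.

Dvoretzky [3] allowed the game to start from a real position. For real $u$, an integer $n\ge1$, and an a.s. finite stopping time $\nu\ge0$, put

$$V(u,n,\nu)=E\left[\frac{u+S_\nu}{n+\nu}\right],\qquad V(u,n)=\sup_\nu V(u,n,\nu).$$

He showed that there are real numbers $\beta_1<\beta_2<\cdots$ such that

(1.1) $V(u,n)=u/n$ if and only if $u\ge\beta_n$, and the supremum is attained by $\tau=\min\{k\ge0:u+S_k\ge\beta_{n+k}\}$.

The integer threshold is $k_n=\lceil\beta_n\rceil$. This description of the $\beta_n$ is the only result about the game that we assume.

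Shepp [8] and Walker [10] solved the corresponding problem for Brownian motion. Its boundary is $\alpha\sqrt t$, where $\alpha=0.8399\ldots$ solves $\alpha=(1-\alpha^2)\int_0^\infty e^{\lambda\alpha-\lambda^2/2}\,d\lambda$. Below the boundary its value is

$$h(v,t)=(1-\alpha^2)\int_0^\infty e^{\lambda v-\lambda^2t/2}\,d\lambda. \tag{1.2}$$

We will use this integral, for all real $v$, but not their theorem.

Shepp deduced that $\beta_n\sim\alpha\sqrt n$. The correction $-1/2$ appears in Lai, Yao and AitSahlia [7]. Häggström and Wästlund [6] decided many positions rigorously by computer. Christensen and Fischer [2] decided many more, and their data pointed to a further term of order $n^{-1/4}$. Elton [4] found that term and proved the expansion with remainder $O(n^{-7/24})$. Vecer [9] recently obtained the remainder $O(n^{-1/2})$ that Elton had conjectured.

1.2. *The earlier proofs, and what we take from them.* Elton bounds $V$ by a Skorohod embedding and carries the bounds through a backward induction tree, using moments of the Catalan triangle. This gives

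$$\beta_n=\alpha\sqrt n-1/2+O(n^{-1/4}). \tag{1.3}$$

An inductive refinement of the value and a second pass through the tree then give the coefficient. Two of his ideas appear below. His Catalan leaf weights are the law of our first-passage time $T$. Our rule $\sigma$, which stops at the level nearest the parabola, is a random walk version of the rule in his lower bound.

Vecer's argument is the closest to ours. He writes the gap between a Shepp-type integral and $V$ as an expected cost at the stopping time, and identifies that cost with a squared distance to the nearest integer. He bounds delays by passage times to higher levels, and he averages the same periodic function as we do over the law of $T$. To know where the optimal rule stops, however, he imports (1.3), and so relies on Elton's value bounds and tree sums.

What is new here is a direct two-sided comparison that does not need this information. The only preliminary bound it uses is $\beta_n\le\alpha\sqrt n$. That bound and its supermartingale proof are due to Christensen and Fischer [2], and we include the few lines required. All the errors in the comparison are controlled by one random variable, and the constant is read off from a generating function.

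1.3. *Statement of main theorem.* Put

$$c=-2\zeta(-1/2)\sqrt{\alpha/\pi}=0.21\ldots,\qquad f(t)=\alpha\sqrt t-\tfrac12+c\,t^{-1/4}.$$

THEOREM 1.1. $\beta_n=f(n)+O(n^{-3/8})$.

THEOREM 1.2. There are $A>0$ and $n_0$ such that $k_n=\lceil f(n)\rceil$ whenever $n\ge n_0$ and

$$\lceil f(n)-An^{-3/8}\rceil=\lceil f(n)+An^{-3/8}\rceil.$$

This condition fails for only $O(N^{5/8})$ integers $n\le N$. In particular, $k_n=\lceil f(n)\rceil$ on a set of density one.

Since $3/8>7/24$, these statements contain Theorems 1.3 and 1.4 of [4].

PROOF OF THEOREM 1.2. By Theorem 1.1 we can choose $A$ and $n_0$ so that $|\beta_n-f(n)|\le An^{-3/8}$ for $n\ge n_0$. This gives the first assertion.

If the two ceilings differ, $f(n)$ is within $An^{-3/8}$ of an integer. For large $M$ we have $f'\asymp M^{-1/2}$ on $[M,2M]$. So $O(M^{1/2})$ integers are involved on this interval, and each accounts for $O(M^{1/8})$ values of $n$. Sum over dyadic intervals. □

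## 2. Three stopping times. Plan for the proof of Theorem 1.1.

Fix $n\ge256$ and a trial position

$$u=\alpha\sqrt n-\tfrac12+\eta,\qquad |\eta|\le n^{-1/4}\le\tfrac14 .$$

From now on, $C$ and all constants implied by $O(\cdot)$ are absolute. In particular they do not depend on $n$, on $\eta$, or on the path of the walk.

After $k$ more tosses, the *depth* of the walk below the parabola is

$$\delta_k=\alpha\sqrt{n+k}-u-S_k,\qquad\text{so that}\quad \delta_0=\tfrac12-\eta\in[\tfrac14,\tfrac34].$$

Define

$$T=\min\{k:S_k=1\},\qquad \sigma=\min\{k\ge T:\delta_k\le\tfrac12\},\qquad \rho=\min\{k:\delta_k\le0\}.$$

The law of the iterated logarithm shows that these times are a.s. finite. The parabola is concave, with slope $\varepsilon=\alpha/(2\sqrt n)\le n^{-1/2}$ at time $n$, so

$$\delta_k\le\delta_0+\varepsilon k-S_k. \tag{2.1}$$

We write $x=\varepsilon T$. This is approximately the rise of the parabola by time $T$.

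LEMMA 2.1.

(a) $T\le\sigma\le\rho$, and $\delta_k>-1$ for $k\le\rho$.

(b) $|\delta_\sigma|\le\frac12+|\eta|$.

(c) If $x\le\frac14$, then $\rho=T$.

PROOF. For $k<T$ we have $\delta_k\ge\delta_0>0$. Hence $T\le\rho$, and then $\sigma\le\rho$. The depth falls by at most 1 in a step, which gives the rest of (a). It also gives $\delta_\sigma>-\frac12$ when $\sigma>T$. When $\sigma=T$ we have $\delta_\sigma\ge\delta_0-1=-\frac12-\eta$. This proves (b). For (c), (2.1) gives $\delta_T\le\frac34+\frac14-1=0$. □

Here is the plan. Let $\|y\|$ be the distance from $y$ to the nearest integer, let $\{y\}$ be its fractional part, and put

$$q(y)=\{y\}(1-\{y\})=\tfrac14-\|y+\tfrac12\|^2 .$$

Stopping at depth $\delta$ costs about $\delta^2$, in suitable units (Section 3). So stopping at once costs about $\frac14-\eta$. A player who continues will wait at least until $T$, and the best level then available costs about $\frac14+\eta-q(x)$ (Section 5). The two choices therefore break even when $2\eta\approx E\,q(x)$, and Section 4 computes this expectation.

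The errors in these approximations will be bounded by multiples of

$$R=\min\left\{1,\ n^{-1/2}(\rho-T+1)+n^{-3/4}T\right\}.$$

Note that $R\ge n^{-1/2}$ and $R\ge\min\{1,\rho/n\}$.

## 3. The cost of stopping.

For real $v$ and an integer $t\ge1$, define

$$L(v,t)=h(v,t)-\frac vt,\qquad r(v,t)=h(v,t)-\tfrac12h(v+1,t+1)-\tfrac12h(v-1,t+1).$$

LEMMA 3.1. Let $\delta=\alpha\sqrt t-v$.

(a) $L\ge0$, with equality at $\delta=0$. For $\delta\ge-1$ we have $L\ge\alpha t^{-3/2}\min\{\delta^2,1\}+O(t^{-2})$, and this is an equality when $|\delta|\le1$.

(b) $r\ge0$, and $r=O(t^{-5/2})$ for $\delta\ge0$.

(c) $\beta_t\le\alpha\sqrt t$.

PROOF. (a) Let $H(y)=h(y,1)$. Rescaling $\lambda$ in (1.2) gives $h(v,t)=t^{-1/2}H(v/\sqrt t)$, so

$$L=t^{-1/2}\,(H(y)-y),\qquad y=\alpha-\delta/\sqrt t.$$

The function $H$ is increasing and convex. Integration gives $H'(y)-yH(y)=1-\alpha^2$, and $H(\alpha)=\alpha$ by the definition of $\alpha$. Hence $H'(\alpha)=1$ and $H''(\alpha)=2\alpha$. By convexity, $L$ is nonnegative, vanishes at $\delta=0$, and increases with $\delta$ for $\delta\ge0$. Taylor's formula gives $L=\alpha t^{-3/2}\delta^2+O(t^{-2})$ for $|\delta|\le1$. Monotonicity covers $\delta\ge1$.

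(b) We have

$$r=(1-\alpha^2)\int_0^\infty e^{\lambda v-\lambda^2t/2}\left(1-e^{-\lambda^2/2}\cosh\lambda\right)d\lambda .$$

Since $1+\lambda^2/2\le\cosh\lambda\le e^{\lambda^2/2}$ and $e^{-\lambda^2/2}\ge1-\lambda^2/2$, the last factor lies between $0$ and $\lambda^4/4$. For $v\le\alpha\sqrt t$, rescaling gives $r\le t^{-5/2}\int_0^\infty\lambda^4e^{\lambda\alpha-\lambda^2/2}\,d\lambda$.

(c) By (a) and (b), $h(v+S_k,t+k)$ is a nonnegative supermartingale that dominates the payoff. So $V\le h$. At $v=\alpha\sqrt t$ this forces $V(v,t)=v/t$, and (1.1) applies. □

For a stopping time $\nu$, let

$$G(\nu)=\frac{n^{3/2}}{\alpha}\left(V(u,n,\nu)-\frac un\right)$$

be its normalized gain over stopping at once.

LEMMA 3.2. If $\nu\le\rho$, then

$$G(\nu)\le\delta_0^2-E\min\{\delta_\nu^2,1\}+O(ER).$$

This is an equality if $|\delta_\nu|\le1$ a.s.

PROOF. The process $h(u+S_k,n+k)+\sum_{i<k}r(u+S_i,n+i)$ is a martingale. It is bounded up to time $\rho$. Indeed, its first term is at most $H(\alpha+1)$ by Lemma 2.1(a), and Lemma 3.1(b) bounds the sum by

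$$C\sum_{i<\rho}(n+i)^{-5/2}=O\left(n^{-3/2}\min\{1,\rho/n\}\right)=O(n^{-3/2}R).$$

Optional stopping therefore gives

$$V(u,n,\nu)-\frac un=L(u,n)-E\,L(u+S_\nu,n+\nu)+O(n^{-3/2}ER).$$

Apply Lemma 3.1(a) to both $L$ terms, using $(n+\nu)^{-3/2}=n^{-3/2}(1+O(R))$ and $n^{-2}\le n^{-3/2}R$. □

## 4. Two first-passage estimates.

We use the classical generating function [5, Section XI.3]

$$E\,z^T=\frac{1-\sqrt{1-z^2}}{z},\qquad 0<|z|\le1, \tag{4.1}$$

with the principal square root. For $s>0$ it gives $1-Ee^{-sT}\le\sqrt{1-e^{-2s}}\le\sqrt{2s}$. Since $\min\{1,y\}\le2(1-e^{-y})$ for $y\ge0$, it follows that

$$E\min\{1,sT\}\le3\sqrt s. \tag{4.2}$$

LEMMA 4.1. $ER=O(n^{-3/8})$.

PROOF. Let $D=\min\{1,n^{-1/2}(\rho-T)\}$. Then $R\le n^{-1/2}+\min\{1,n^{-3/4}T\}+D$, so by (4.2) it is enough to bound $ED$.

If $x\le\frac14$, then $D=0$ by Lemma 2.1(c). If $x>\frac14$, put $j=\lceil x\rceil+1\le9x$, and let $T'$ be the time the walk takes after $T$ to climb $j$ more levels. When $T'\le\sqrt n$, (2.1) gives $\delta_{T+T'}\le x+1-j\le0$, so $\rho-T\le T'$. Hence $D\le\min\{1,n^{-1/2}T'\}$, whatever the size of $T'$.

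Given $T$, the time $T'$ is a sum of $j$ independent copies of the first-passage time. The function $\min\{1,\cdot\}$ is subadditive, so (4.2) gives

$$E[D\mid T]\le\min\{1,\,3jn^{-1/4}\}\le\min\{1,\,27n^{-3/4}T\}.$$

Take expectations and use (4.2) again. □

LEMMA 4.2. $E\,q(x)=2c\,n^{-1/4}+O(n^{-3/8})$.

PROOF. For $0<s\le1$ we have $\sqrt{1-e^{2is}}=(1-i)\sqrt s+O(s)$. So (4.1) gives $1-E\cos(sT)=\sqrt s+O(s)$. For $s\ge1$ the left side lies in $[0,2]$. Thus

$$1-E\cos(sT)=\sqrt s+O(s^{3/4})\qquad\text{for all }s>0.$$

Insert this in the Fourier series $q(y)=\sum_{m\ge1}(1-\cos2\pi my)/(\pi m)^2$, at $y=\varepsilon T$:

$$E\,q(x)=\sum_{m\ge1}\frac{\sqrt{2\pi m\varepsilon}+O\big((m\varepsilon)^{3/4}\big)}{\pi^2m^2}=\frac{\sqrt{2\pi\varepsilon}}{\pi^2}\,\zeta(3/2)+O(\varepsilon^{3/4}).$$

Now $2\varepsilon=\alpha n^{-1/2}$, and the functional equation of the zeta function gives $\zeta(3/2)=-4\pi\zeta(-1/2)$. □

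## 5. Proof of Theorem 1.1.

The next lemma holds path by path. It says that no time between $T$ and $\rho$ does appreciably better than $\sigma$. Put $Q=\frac14+\eta-q(x)$.

LEMMA 5.1. We have $\min\{\delta_k^2,1\}\ge Q-CR$ for $T\le k\le\rho$, and $\delta_\sigma^2\le Q+CR$.

PROOF. The quantities $Q$, $\min\{\delta_k^2,1\}$ and $\delta_\sigma^2$ are bounded, so we may assume $R<1$. Then

$$|\eta|x\le n^{-3/4}T\le R,\qquad \eta^2\le n^{-1/2}\le R. \tag{5.1}$$

By Taylor's formula, $\alpha(\sqrt{n+T}-\sqrt n)$ differs from $x$ by at most $n^{-3/2}T^2\le R^2\le R$. Between steps $T$ and $\rho$, the parabola rises by at most $\varepsilon(\rho-T)\le R$. Hence

$$\delta_k=x+\tfrac12-S_k-\eta+O(R),\qquad T\le k\le\rho. \tag{5.2}$$

Case (a): $x\le\frac14$. By Lemma 2.1, $k=T=\sigma=\rho$ and $|\delta_k|\le1$. Since $S_k=1$, (5.2) and (5.1) give

$$\delta_k^2=(x-\tfrac12)^2+\eta-2\eta x+\eta^2+O(R)=Q+O(R).$$

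This proves both assertions.

Case (b): $x>\frac14$. Now (5.1) gives $|\eta|\le4R$. The function $\|\cdot\|^2$ is Lipschitz with period 1, and $S_k$ is an integer. So (5.2) gives

$$\|\delta_k\|^2=\|x+\tfrac12\|^2+O(R)=Q+O(R).$$

The first assertion follows because $\min\{\delta_k^2,1\}\ge\|\delta_k\|^2$. The second follows because Lemma 2.1(b) implies $|\delta_\sigma|\le\|\delta_\sigma\|+2|\eta|$. □

PROOF OF THEOREM 1.1. By Lemma 4.2,

$$\delta_0^2-EQ=E\,q(x)-2\eta+\eta^2=2(cn^{-1/4}-\eta)+O(n^{-3/8}).$$

Combine this with Lemmas 3.2, 4.1 and 5.1, noting that $|\delta_\sigma|\le1$. We obtain an absolute constant $A>0$ such that

$$G(\sigma)\ge2(cn^{-1/4}-\eta)-An^{-3/8}, \tag{5.3}$$

and, for every stopping time $\nu$ with $T\le\nu\le\rho$,

$$G(\nu)\le2(cn^{-1/4}-\eta)+An^{-3/8}. \tag{5.4}$$

Since $0<c<1$, both choices $\eta=cn^{-1/4}\pm An^{-3/8}$ satisfy $|\eta|\le n^{-1/4}$ when $n$ is large. They correspond to $u=f(n)\pm An^{-3/8}$.

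*Continue at $u=f(n)-An^{-3/8}$.* Here (5.3) gives $G(\sigma)>0$. So $V(u,n)>u/n$, and $u<\beta_n$ by (1.1).

*Stop at $u=f(n)+An^{-3/8}$.* Suppose instead that $u<\beta_n$, and consider the optimal rule $\tau$ of (1.1). For $k<T$ we have $u+S_k\le u<\beta_n\le\beta_{n+k}$, so $\tau\ge T$. Lemma 3.1(c) gives $\tau\le\rho$. Then (5.4) gives $G(\tau)<0$, which is impossible because $\tau$ is optimal and $G(0)=0$. So $u\ge\beta_n$.

Thus $|\beta_n-f(n)|\le An^{-3/8}$ for all large $n$. □

REMARK. The exponent $3/8$ comes from the event $T>n^{3/4}$, which has probability of order $n^{-3/8}$ and on which we bound the errors by a constant. Vecer's remainder $O(n^{-1/2})$ uses cancellation among such errors, and we have not reproved it. The only boundary estimate he imports is (1.3), which Theorem 1.1 supplies. His result therefore no longer depends on the embedding or on the Catalan triangle computations.

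## References

[1] Y. S. Chow and H. Robbins, On optimal stopping rules for $S_n/n$, *Illinois J. Math.* 9 (1965), 444–454.

[2] S. Christensen and S. Fischer, On the $S_n/n$ problem, *J. Appl. Probab.* 59 (2022); arXiv:1909.05762.

[3] A. Dvoretzky, Existence and properties of certain optimal stopping rules, *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, Vol. 1, Univ. of California Press, 1967, 441–452.

[4] J. H. Elton, Exact solution to the Chow-Robbins game for almost all $n$, using the Catalan triangle, arXiv:2205.13499 (2022). Theorem numbers refer to the version of June 3, 2023.

[5] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968.

[6] O. Häggström and J. Wästlund, Rigorous computer analysis of the Chow-Robbins game, *Amer. Math. Monthly* 120 (2013), 893–900.

[7] T. L. Lai, Y.-C. Yao and F. AitSahlia, Corrected random walk approximations to free boundary problems in optimal stopping, *Adv. Appl. Probab.* 39 (2007), 753–775.

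[8] L. A. Shepp, Explicit solutions to some problems of optimal stopping, *Ann. Math. Statist.* 40 (1969), 993–1010.

[9] J. Vecer, An $O(n^{-1/2})$ remainder for the Chow-Robbins stopping boundary, arXiv:2611.31574 (2026).

[10] L. H. Walker, Regarding stopping rules for Brownian motion and random walks, *Bull. Amer. Math. Soc.* 75 (1969), 46–50.
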